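\documentclass{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,array}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rchi}{\widetilde{\chi}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
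\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title{Equivariant Euler characteristics of buildings of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a formula for all ($p$-primary) equivariant Euler characteristics of the building of an arbitrary finite reductive group. We evaluate it for the special orthogonal groups and for every simply connected simple group, twisted or not, in every characteristic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a connected reductive group over $\overline{\F}_s$, let $F$ be a Steinberg endomorphism of $G$ (some power of $F$ is a Frobenius map), and let $\Delta$ be the $G^F$-poset of proper $F$-stable parabolic subgroups. The realization of $\Delta$ is the building of $G^F$. For a set $\pi$ of primes, a \emph{$\pi$-tuple} is a tuple of pairwise commuting $\pi$-elements.

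\begin{defn}\label{defn:chi}
For $r\geq 0$, the $(r+1)$th $\pi$-primary equivariant reduced Euler characteristic of the building is
\[
\rchi_{r+1}(G^F,\pi)=\frac1{|G^F|}\sum_X\ \sum_{g\in C_{G^F}(X)}\rchi(C_\Delta(X,g)),
\]
where $X$ runs over the $\pi$-tuples of length $r$ in $G^F$ and $C_\Delta(X,g)$ is the subposet fixed by $X$ and $g$.
\end{defn}

The set of all primes gives the invariant $\rchi_{r+1}(G^F)$ of Atiyah and Segal \cite{AS}, and $\pi=\{p\}$ gives Tamanoi's $p$-primary version \cite{Tam}. Removing $s$ from $\pi$ changes nothing (Lemma~\ref{lemma:alt}), so \emph{we assume that $s\notin\pi$}.

For a Levi subgroup $L$, that is, the centralizer of a torus of $G$, put $Z_L=Z(L)^\circ$ and $W_L=N_G(L)/L$. A $\pi$-tuple $X$ in $L$ has \emph{rank zero} if $C_L(X)^\circ=Z_L$. Let $\cC_m(L)$ be the set of rank zero $\pi$-tuples of length $m$ in $L$, taken up to $L$-conjugacy and up to multiplication of the entries by $\pi$-elements of $Z_L$. Its size is bounded in terms of $m$ and the root datum (Remark~\ref{rmk:finite}), and it is a single point if $L$ is a torus.

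If $S$ is an $F$-stable torus with cocharacter lattice $Y(S)$, then $F$ acts on $Y(S)\otimes\R$ as $q\phi$, where $\phi$ has finite order and $q>1$ does not depend on $S$. We have $|S^F|=\det(q-\phi)$, and we put $\sgn(S)=\det(-\phi)=(-1)^{\dim\ker(\phi-1)}$.

\begin{thm}\label{thm:main}
For all $G$, $F$, $\pi$ and $r\geq0$,
\[
-\rchi_{r+1}(G^F,\pi)=\sgn(Z_G)\sum_{L}\frac1{|W_L|}\sum_{w\in W_L}|\cC_{r+1}(L)^{wF}|\,\det(-w\phi)\det(q-w\phi)_\pi^r .
\]
Here $L$ runs over $F$-stable representatives of the $F$-stable $G$-classes of Levi subgroups, and the determinants are taken on $Y(Z_L)\otimes\R$.
\end{thm}

For a finite set $\Omega$ of real matrices write
\[
\theta(\Omega)=\frac1{|\Omega|}\sum_{w\in\Omega}\det(-w)\det(q-w)_\pi^r .
\]
The maximal torus contributes $\sgn(Z_G)\theta(W\phi)$ to Theorem~\ref{thm:main}, where $W$ is the Weyl group. For the general and special linear and unitary groups, and for the symplectic groups, this is the only term. For $\GL_n(\F_q)$ the cycle index of the symmetric group turns it into
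\[
1+\sum_{n\geq1}\rchi_{r+1}(\GL_n(\F_q),\pi)x^n=\exp\Big(-\sum_{d\geq1}(q^d-1)_\pi^r\frac{x^d}d\Big),
\]
which contains both main theorems of M{\o}ller's paper \cite{M1}. In the other types further terms appear.

To describe them for the orthogonal groups, let $V_m=\F_2^m$ if $2\in\pi$ and $V_m=0$ otherwise. Let $a_m(N)$, respectively $b_m(N)$, be the number of $N$-element subsets $\Sigma\subseteq V_m$ such that $\sum_{v\in\Sigma}f(v)=0$ for every linear, respectively quadratic, form $f$. By orthogonality of characters, $\sum_Na_m(N)y^N$ and $\sum_Nb_m(N)y^N$ are the averages of $(1+y)^{|f^{-1}(0)|}(1-y)^{|f^{-1}(1)|}$ over these forms. Define $\Phi^\pm_j$ by
\[
\sum_{j\geq0}\Phi_j^\pm x^j=\exp\Big(\sum_{d\geq1}\big(\pm(q^d+1)^r_\pi-(q^d-1)^r_\pi\big)\frac{x^d}{2d}\Big).
\]

\begin{thm}\label{thm:orth}
Let $N\geq3$ and $n=\lfloor N/2\rfloor$. Let $\epsilon=\pm1$ be the type of the form if $N$ is even, and $\epsilon=0$ if $N$ is odd. Then
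\begin{align*}
-\rchi_{r+1}(\SO_N^\epsilon(\F_q),\pi)&=\epsilon\Phi_n^-+\sum_{0\leq j\leq n}a_{r+1}(N-2j)\Phi^+_j,\\
-\rchi_{r+1}(\Spin_N^\epsilon(\F_q),\pi)&=\epsilon\Phi_n^-+\sum_{0\leq j\leq n}b_{r+1}(N-2j)\Phi^+_j+e\,(|V_{r+1}|-1)\,b_r(N),
\end{align*}
where $e=1$ if $N$ is odd, $e=2$ if $N$ is even and $q^n\equiv\epsilon\bmod4$, and $e=0$ otherwise.
\end{thm}

For the remaining types put $m=r+1$. For a finite abelian group $B$, let $\sigma(B)$ be the number of epimorphisms $\Z^m\to B$ if $B$ is a $\pi$-group, and $0$ if it is not. We abbreviate $(\Z/n)^k$ to $n^k$. Thus $\sigma(p^k)=\prod_{0\leq i<k}(p^m-p^i)$ for $p\in\pi$, and $\sigma(4^a\times2^b)=2^{am}\sigma(2^{a+b})$. Put
\[
\alpha=\frac{\sigma(2^3)}{168},\qquad\beta=\frac{\sigma(3^3)}{5616},\qquad\gamma=\frac{\sigma(4^3)}{43008},\qquad\delta=\frac{\sigma(2^5)}{11520},\qquad\eta=\frac{\sigma(2^7)}{92897280}.
\]
Inside $\theta$, a Cartan type stands for its Weyl group in the reflection representation.

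\begin{thm}\label{thm:exc}
For simply connected $G$, the value of $-\rchi_{r+1}(G^F,\pi)$ is as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l}
{}^2B_2,\ {}^2F_4&\theta(W\phi)\\
G_2,\ {}^2G_2,\ {}^3D_4&\theta(W\phi)+\alpha\\
F_4&\theta(F_4)+\alpha\theta(A_1)+\beta+\sigma(2^5)/64512\\
E_6\ (\epsilon=1),\ {}^2E_6\ (\epsilon=-1)&\theta(\epsilon E_6)+\alpha\theta(\epsilon A_2)+\gcd(3,q-\epsilon)^{m-3}\beta\\
E_7&\theta(E_7)+\alpha\theta(B_3)+(\beta+2^{m-5}\delta)\theta(A_1)+2^{m-3}\gamma+2^{m-1}\eta\\
E_8&\theta(E_8)+\alpha\theta(F_4)+\beta\theta(G_2)+\delta\theta(B_2)+\big(\gamma+\eta+\frac{\sigma(2^6)}{56448}\big)\theta(A_1)+\kappa
\end{array}
\]
Here, with $\iota=1$ if $q^2\equiv1\bmod5$ and $\iota=0$ otherwise,
\begin{align*}
\kappa={}&\alpha\beta+\iota\frac{\sigma(5^3)}{372000}+\frac{\sigma(3^5)}{8398080}+\frac{\sigma(4^3\times2^2)}{2359296}+\frac{\sigma(4\times2^4)}{368640}+\frac{\sigma(4\times2^5)}{393216}+\frac{\sigma(4\times2^6)}{9437184}\\
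&+\frac{\sigma(2^5)}{9999360}+\frac{\sigma(2^6)}{2064384}+\frac{\sigma(2^7)}{7077888}+\frac{\sigma(2^8)}{330301440}+\frac{\sigma(2^8)}{1387266048}+\frac{\sigma(2^9)}{89181388800}.
\end{align*}
\end{thm}

For example, let $r=2$ and let $\pi$ consist of all primes other than $s$. An irreducible Weyl group of rank $n$ then has $\theta=(n+1)q^n$, because the exterior powers of its reflection representation are irreducible and distinct. For $q$ prime to $6$ we get the following values.
\[
\begin{array}{c|c|c|c}
&F_4(q)&E_7(q)&E_8(q)\\\hline
-\rchi_3&5q^4+2q+2&8q^7+4q^3+4q+2&9q^8+5q^4+6q^2+4q+2+4\iota
\end{array}
\]
Setting $q=1$ gives the dual Coxeter numbers $9$, $18$, $30$, in agreement with the theorem of Borel, Friedman and Morgan on commuting triples \cite{BFM}. Section~\ref{sec:primary} gives a further consequence: the Morava $K$-theory Euler characteristics of the classifying spaces of all these groups, at every height and every prime $p\neq s$.

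The closest earlier results are those of M{\o}ller for the general linear \cite{M1}, general unitary \cite{M2} and symplectic \cite{M3} groups. They are proved by recursions over characteristic polynomials, and the expression $\theta(W)$ appears in \cite{M3}. The case $r=1$ is the Kn\"orr--Robinson sum in the defining characteristic \cite{KR,Th}. We know of no earlier formula for general $G$ when $r\geq2$, nor of one for the orthogonal, spin or exceptional families.

Several ideas are borrowed from compact Lie groups. Sorting commuting tuples by a maximal torus of the centralizer, and the notion of rank zero, come from \cite[\S2]{BFM}; see also Kac and Smilga \cite{KS}. The link between spin groups and binary codes is due to Wood \cite{Wood}. Abelian subgroups with finite centralizer in compact exceptional groups were classified by Yu \cite{Yu1,Yu2}, who also described the Weyl groups of the maximal abelian subgroups; elementary abelian subgroups had been studied by Griess \cite{Gr}. Section~\ref{sec:exc} uses their method of passing to the centralizer of one element, and the list of subgroups found there is not claimed to be new. We derive it again because we need it in positive characteristic, with all normalizers and with the action of $F$. For isogeny types not mentioned above, Theorem~\ref{thm:main} applies, but we do not enumerate the sets $\cC_m(L)$.

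We use the following further notation.

\begin{center}
\begin{tabular}{c|l}
$n_\pi$, $S_\pi$&the $\pi$-part of a number $n$, the group of $\pi$-elements of an abelian group $S$\\
$k_r(H)$&the number of classes of $\pi$-tuples of length $r$ in a finite group $H$\\
$R_m(H)$&the set of classes of rank zero $\pi$-tuples of length $m$ in a semisimple group $H$\\
$\overline R_m(H)$&the orbit set $R_m(H)/Z(H)_\pi^m$\\
$\Aut_H(A)$&$N_H(A)/C_H(A)$
\end{tabular}
\end{center}

\section{Equivariant Euler characteristics of buildings}\label{sec:buildings}

The simplices of the building are the $F$-stable parabolic subgroups $P$, with $G$ as the empty simplex. Let $d(P)$ be the number of vertices of $P$. If $M$ is an $F$-stable Levi complement of $P$, then $d(P)$ is the dimension of the fixed space of $\phi$ on $Y(Z_M/Z_G)\otimes\R$.

\begin{lemma}\label{lemma:alt}
The sum in Definition~\ref{defn:chi} is unchanged when $s$ is removed from $\pi$. Moreover,
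\[
-\rchi_{r+1}(G^F,\pi)=\frac1{|G^F|}\sum_{P=F(P)}(-1)^{d(P)}|P^F|\,k_r(P^F).
\]
\end{lemma}
\begin{proof}
The poset $\Delta$ is $G^F$-homotopy equivalent to the poset of nontrivial $s$-subgroups of $G^F$ \cite[Theorem~3.1]{Q}, \cite{TW}. If an abelian subgroup $A$ has a nontrivial $s$-part $A_s$, then $Q\leq QA_s\geq A_s$ contracts the $A$-fixed part of the latter poset. This proves the first claim, as in \cite{M3}.

The stabilizer $P^F$ of a simplex fixes it pointwise, so $-\rchi(C_\Delta(A))=\sum_{P\supseteq A}(-1)^{d(P)}$ for all $A\leq G^F$. By the orbit counting lemma, $P^F$ contains $|P^F|k_r(P^F)$ of the pairs $(X,g)$. Interchanging the sums gives the formula.
\end{proof}

We shall use the following facts \cite[\S\S7--8]{St}, \cite[Th\'eor\`eme~1.8]{DM}. An automorphism $y$ of finite order prime to $s$ of a connected reductive group $H$ stabilizes a Borel subgroup and a maximal torus $T$ in it. For any such pair, $(T^y)^\circ$ is a maximal torus of $(H^y)^\circ$, which is reductive. If $H$ is semisimple and simply connected, then $H^y$ is connected.

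\begin{lemma}\label{lemma:comp}
Let $X$ be a $\pi$-tuple in $G$ and $C=C_G(X)$.
\begin{enumerate}
\item $C^\circ$ is reductive and $C/C^\circ$ is a $\pi$-group.
\item Let $y,y'$ be $\pi$-elements in the same component of $C$, and let $S$ be a maximal torus of $C_C(y)$. Then $y'$ is $C^\circ$-conjugate to $yt$ for some $t\in S_\pi$, and $S$ is a maximal torus of $C_C(yt)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on the length of $X$, it suffices to show that $h^n\in(H^y)^\circ$ for all $h\in H^y$, where $H$ and $y$ are as above and $y^n=1$. Write $h$ as the product of $z\in Z(H)^\circ$ and the image of an element $\tilde h$ of the simply connected cover $\widetilde H$ of $[H,H]$. The elements $y^i(\tilde h)$ differ by central factors, so they commute. Hence $\prod_{i<n}y^i(\tilde h)$ lies in the connected group $\widetilde H^y$. Also, $\prod_{i<n}y^i(z)$ lies in the image of the norm map of $Z(H)^\circ$, which is a torus fixed by $y$. The product of these two elements in $H$ is $h^n$.

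(2) Choose a $y$-stable pair in $C^\circ$ with $S=(T^y)^\circ$. After conjugation $y'$ stabilizes the same pair, so $y'\in yT$. Since $T=S\cdot\{y^{-1}uyu^{-1}\mid u\in T\}$, conjugation by $T$ moves $y'$ to some $yt$ with $t\in S$. This $t$ is a $\pi$-element. The last claim holds because $yt$ stabilizes the pair and $T^{yt}=T^y$.
\end{proof}

Since $L=[L,L]Z_L$, we have
\begin{equation}\label{eq:derived}
\cC_m(L)=R_m([L,L])\big/(Z_L\cap[L,L])_\pi^m .
\end{equation}
In $\SL_n$ and $\Sp_{2n}$ every $\pi$-tuple lies in a maximal torus, as the decomposition of the natural module into weight spaces shows. So $\cC_m(L)$ is empty if $[L,L]$ has a simply connected direct factor of type $A$ or $C$.

\begin{rmk}\label{rmk:finite}
The group $A$ generated by a rank zero tuple in a semisimple group normalizes a maximal torus $T$ \cite[II.5.16]{SS}. The finite group $T^A$ contains $A\cap T$ and depends only on the image of $A$ in the Weyl group. Thus $|A|$ is bounded in terms of the root datum. The lifts of a homomorphism $A\to W$ to the normalizer of $T$ are classified by the finite group $H^1(A,T)$. This gives the bound on $|\cC_m(L)|$ mentioned in the introduction.
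\end{rmk}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The main step is a count of rational classes of $r$-tuples in terms of geometric classes of $(r+1)$-tuples. The extra entry records a component of the centralizer. For an $F$-stable Levi subgroup $L$ put
\[
f(L)=|L^F|\,|\cC_{r+1}(L)^F|\,|Z_L^F|_\pi^r .
\]

\begin{prop}\label{prop:count}
$|G^F|\,k_r(G^F)=\sum_Lf(L)$, the sum being over all $F$-stable Levi subgroups of $G$.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $\cY$ be the set of $G$-classes of pairs $(X,a)$, where $X$ is a $\pi$-tuple of length $r$ in $G$ and $a$ is a component of $C_G(X)$. By the Lang--Steinberg theorem, an $F$-stable $G$-class of tuples contains an $F$-fixed tuple $X$, and its $G^F$-classes correspond to the $F$-conjugacy classes of the component group $\Gamma$ of $C_G(X)$. The number of these equals the number of $F$-stable conjugacy classes of $\Gamma$, since both numbers are $|\{(a,b)\in\Gamma^2\mid ab=bF(a)\}|/|\Gamma|$. Hence $k_r(G^F)=|\cY^F|$.

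\emph{Step 2.} Let $\cM(L)$ be the set of rank zero $\pi$-tuples $(X,y)$ of length $r+1$ in $L$, up to $L$-conjugacy and multiplication of the last entry $y$ by $(Z_L)_\pi$. A tuple in $L$ has rank zero exactly when $Z_L$ is a maximal torus of its centralizer in $G$, because a maximal torus of a connected reductive group is its own centralizer. We claim that
\[
(L,[X,y])\longmapsto(X,\,yC_G(X)^\circ)
\]
induces a bijection from the set of $G$-orbits on $\coprod_L\cM(L)$ to $\cY$. The map clearly commutes with $F$.

Given $(X,a)$, Lemma~\ref{lemma:comp}(1) provides a $\pi$-element $y\in a$. Let $S$ be a maximal torus of $C_G(X,y)$ and $L=C_G(S)$. Then $S\leq Z_L\leq C_G(X,y)$, so $S=Z_L$. This proves surjectivity.

Suppose that $(L,[X,y])$ and $(L',[X',y'])$ have the same image. By Lemma~\ref{lemma:comp}(2) we may conjugate the second so that $X'=X$ and $y'=yt$ with $t\in(Z_L)_\pi$. Both $Z_L$ and $Z_{L'}$ are then maximal tori of $C_G(X,y')$. Conjugating in this group, we obtain $L'=L$. This proves injectivity.

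\emph{Step 3.} Let $\mathcal O$ be an $F$-stable orbit on $\coprod_L\cM(L)$. The stabilizer of a point of $\cM(L)$ lies between $L$ and $N_G(L)$, so its identity component is $L$. By Lang--Steinberg, the $G^F$-orbits on $\mathcal O^F$ are indexed by the $F$-classes $[a]$ of the component group of a stabilizer. The orbit indexed by $[a]$ has size $|G^F|/(|L_a^F|z_a)$, where $L_a$ is the Levi subgroup of one of its points and $z_a$ is the order of the $F$-centralizer of $a$. Since $\sum_{[a]}1/z_a=1$, the sum of $|L^F|$ over the points of $\mathcal O^F$ is $|G^F|$. Therefore
\[
|G^F|\,|\cY^F|=\sum_{L=F(L)}|L^F|\,|\cM(L)^F| .
\]

\emph{Step 4.} The group $J=(Z_L)_\pi^r$ acts on $\cM(L)$ by multiplying $X$, with orbit set $\cC_{r+1}(L)$. The stabilizers lie in the finite group $(Z_L\cap[L,L])^r$. By Lang's theorem $F-1$ is surjective on $J$. So an $F$-stable orbit contains a fixed point and is isomorphic to $J/K$ for a finite $F$-stable subgroup $K$. The snake lemma gives $|(J/K)^F|=|J^F|=|Z_L^F|_\pi^r$. Thus $|L^F||\cM(L)^F|=f(L)$.
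\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P=UM$ be an $F$-stable Levi decomposition. Since $U^F$ is an $s$-group and $s\notin\pi$, the Schur--Zassenhaus theorem gives $k_r(P^F)=k_r(M^F)$. The group $P$ has $|U^F|$ $F$-stable Levi complements, and each $F$-stable Levi subgroup of $G$ inside $P$ lies in exactly one of them. Applying Proposition~\ref{prop:count} to each complement, we get $|P^F|k_r(P^F)=\sum_{L\leq P}f(L)$. Lemma~\ref{lemma:alt} becomes
\[
-\rchi_{r+1}(G^F,\pi)=\frac1{|G^F|}\sum_{L=F(L)}f(L)\sum_{L\leq P=F(P)}(-1)^{d(P)} .
\]
The parabolic subgroups containing $L$ correspond to the faces of the arrangement that the roots cut out in $Y(Z_L/Z_G)\otimes\R$. By averaging, a face is $\phi$-stable if and only if it meets the fixed space $E$ of $\phi$. The face of $P$ then meets $E$ in an open cell of dimension $d(P)$. These cells partition $E$, so the inner sum is $(-1)^{\dim E}=\sgn(Z_G)\sgn(Z_L)$.

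Finally, the $G^F$-classes of $F$-stable conjugates of a given $L$ correspond to the $F$-classes of $W_L$. On the conjugates of type $w$, the map $F$ acts as $wF$ does on $L$, and there are $|G^F|/(|L^{wF}|z_w)$ of them, where $z_w$ is the order of the $F$-centralizer of $w$. Collecting terms gives the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:orth}}\label{sec:orth}

We regard an $m$-tuple as a homomorphism from $\Lambda=\Z^m$. If $2\in\pi$ we identify $V_m$ with $\Hom(\Lambda,\F_2)$. For $\Sigma\subseteq V_m$, let $\Lambda_\Sigma$ be the group of those $\lambda\in\Lambda$ for which $v(\lambda)$ is the same for all $v\in\Sigma$.

\begin{lemma}\label{lemma:SO}
Let $N\geq3$.
\begin{enumerate}
\item The set of weights of the natural module identifies $R_m(\SO_N)$ with the set of subsets $\Sigma$ counted by $a_m(N)$. Every Frobenius map of $\SO_N$ acts trivially on it.
\item The lifts of such a tuple to $\Spin_N$ commute if and only if $\Sigma$ is counted by $b_m(N)$. They then form $|\Lambda_\Sigma/2\Lambda|$ classes, distinguished by their restrictions $\Lambda_\Sigma\to Z(\Spin_N)$.
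\end{enumerate}
\end{lemma}
\begin{proof}
If $2\notin\pi$, the nontrivial weights come in dual pairs, every $\pi$-tuple lies in a torus, and all the sets are empty. Let $2\in\pi$, so that $s$ is odd. The centralizer of a tuple in $\Or_N$ is a product of general linear groups, one for each dual pair of distinct weights, and of the orthogonal groups of the self-dual weight spaces. It is finite exactly when the weights are self-dual and have multiplicity one. The determinant condition is $\sum_{v\in\Sigma}v=0$. The centralizer contains a reflection, so the $\Or_N$-class is a single $\SO_N$-class. A Frobenius map preserves weights with values $\pm1$. This proves (1).

Diagonal sign matrices with even supports $I$ and $I'$ have lifts with commutator $(-1)^{|I\cap I'|}$. So the lifts commute if and only if $\sum_{v\in\Sigma}v(\lambda)v(\mu)=0$ for all $\lambda,\mu$, and these products span the quadratic forms. The lifts form a torsor under $V_m$. Conjugation by the sign matrix with support $I\subseteq\Sigma$ acts as $\sum_{v\in I}v$. As $I$ runs over the even subsets, these sums fill out the annihilator of $\Lambda_\Sigma$. This proves (2).
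\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
By \eqref{eq:derived}, only the Levi subgroups $L=\GL_1^j\times\SO_{N-2j}$ and their preimages in $\Spin_N$ contribute. We exclude $N-2j=2$, which repeats the maximal torus; note that $a_m(2)=b_m(2)=0$.

If $N\neq2j$, then $W_L\phi$ is the group of all signed permutations of $j$ letters. In $\det(-w)\det(q-w)^r_\pi$, a positive $d$-cycle gives the factor $-(q^d-1)_\pi^r$ and a negative $d$-cycle gives $(q^d+1)^r_\pi$. The cycle index of the signed permutation groups shows that the average is $\Phi_j^+$. If $N=2j$, the average is over the signed permutations whose signs have product $\epsilon$, and it equals $\Phi^+_n+\epsilon\Phi^-_n$. Now Lemma~\ref{lemma:SO}(1) and $a_m(0)=a_m(1)=1$ give the first formula.

In $\Spin_N$ with $j>0$ and $N-2j\geq3$, the group $Z_L\cap[L,L]$ is the kernel of $\Spin_{N-2j}\to\SO_{N-2j}$. So $\cC_m(L)$ has $b_m(N-2j)$ elements, all fixed by every $wF$. Also $b_m(0)=b_m(1)=1$.

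For $j=0$, a class of lifts is $F$-stable exactly when its values on $\Lambda_\Sigma$ are $F$-fixed. Let $n_i(\Sigma)$ be the number of $\lambda\in\Lambda/2\Lambda$ with $v(\lambda)=i$ for all $v\in\Sigma$. Then $n_1(\Sigma)$ is $0$ or $n_0(\Sigma)$. The number of stable classes over $\Sigma$ is $n_0+n_1$ if $F$ is trivial on the centre, and $n_0-n_1$ if it is not. For even $N$ the first case occurs when $q^n\equiv\epsilon\bmod4$. Counting pairs $(\lambda,\Sigma)$ gives
\[
\sum_\Sigma n_0(\Sigma)=b_m(N)+(|V_m|-1)b_{m-1}(N).
\]
For odd $N$ we have $n_1=0$. For even $N$ the condition on $\Sigma$ is invariant under translation, so $\sum_\Sigma n_1(\Sigma)=(|V_m|-1)b_{m-1}(N)$. Taking $m=r+1$ gives the second formula.
\end{proof}

\begin{exmp}
The group $\SO_3(\F_3)$ is the symmetric group on the four points of its building. The symmetric groups of degrees $4$ and $3$ have $21$ and $8$ classes of commuting pairs, so $-\rchi_3=13$. Theorem~\ref{thm:orth} gives $a_3(3)+\Phi_1^+=7+6$.
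\end{exmp}

The small spin groups occur in Levi subgroups of the exceptional groups, and we record what is needed about them.

\begin{lemma}\label{lemma:smallspin}
We have $|\overline R_m(\Spin_N)|=\alpha,\ \alpha,\ 0,\ \delta,\ \sigma(2^6)/56448$ for $N=7,8,10,12,14$, and every Frobenius map acts trivially on these sets. If $F$ induces triality, then $|R_m(\Spin_8)^F|=\alpha$. If $z\in\Spin_{12}$ lifts $-1\in\SO_{12}$ and $2\in\pi$, then $R_m(\Spin_{12})/\gen z^m$ has $2^{m-5}\delta$ elements, all fixed by any Frobenius map that fixes $z$.
\end{lemma}
\begin{proof}
We may assume $2\in\pi$. For even $N$, the sets counted by $b_m(N)$ are the supports of the words of weight $N$ in the Reed--Muller code of order $m-3$, and $\overline R_m$ is the set of their translation classes. By the theorem of Kasami and Tokura \cite{KT}, a nonempty support of size less than $16$ is an affine $3$-space, or the symmetric difference of two affine $3$-spaces meeting in a line or in a point. The sizes are $8$, $12$, $14$, and the affine spans have dimensions $3$, $5$, $6$.

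The set of size $12$ is the preimage of six points with zero sum in $\F_2^4$. The set of size $14$ consists of two punctured $3$-spaces. So the linear parts of the affine symmetry groups have orders $168$, $2^4\cdot6!=11520$ and $2\cdot168^2=56448$, which gives the counts. For $N=7$, adding or removing $0$ shows that $\Sigma\cup\{0\}$ is a $3$-dimensional subspace.

Stability follows from Lemma~\ref{lemma:SO}, except under triality. But an element of $\overline R_m(\Spin_8)$ is determined by $\Lambda_\Sigma$, the preimage of the centre, so it is stable in that case too. Its fibre in $R_m$ is a torsor under a quotient of $Z(\Spin_8)^m$, on which $F-1$ is invertible. So the fibre has exactly one fixed point.

For $N=12$ there are $2^{m-5}$ classes over each $\Sigma$, and $\gen z^m$ acts on the sets $\Sigma$ by translation. A translation preserving $\Sigma$ vanishes on $\Lambda_\Sigma$, so it fixes each of these classes. A Frobenius map fixing $z$ is trivial on the centre, so it also fixes them.
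\end{proof}

\section{Proof of Theorem~\ref{thm:exc}}\label{sec:exc}

In this section $G$ is simply connected of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, with centre $Z$.

\begin{prop}\label{prop:rankzero}
The number $|R_m(G)^F|$ is $\alpha$ for $G_2$ and ${}^2G_2$, is $0$ for ${}^2F_4$, and is otherwise as follows.
\[
\begin{array}{c|c|c|c}
F_4&E_6,\ {}^2E_6&E_7&E_8\\\hline
\beta+\sigma(2^5)/64512&|Z^F|^{m-3}\beta&2^{m-3}\gamma+2^{m-1}\eta&\kappa
\end{array}
\]
Moreover, $|\overline R_m(E_6)|=\beta$ and $|\overline R_m(E_7)|=\gamma+\eta$, and $F$ acts trivially on these two sets.
\end{prop}

A rank zero tuple generates, together with $Z$, an abelian group $A$ of order prime to $s$ with finite centralizer. We classify these groups $A$. For $A_0\leq A$, an automorphism $a\mapsto a\psi(a)$ with $\psi\in\Hom(A/A_0,A_0)$ will be called a \emph{twist}. Let $\overline A=A/Z$, and let $K\leq\Hom(\overline A,Z)$ be the group of twists that lie in $\Aut_G(A)$. In each case below, $Z$ is a $\pi$-group whenever $\overline A$ is. The class of $A$ therefore contributes
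\begin{equation}\label{eq:contrib}
\sigma(\overline A)\,|K|/|\Aut_G(A)|\quad\text{elements to $\overline R_m(G)$,}
\end{equation}
and the fibre in $R_m(G)$ over each is a torsor under $Z^m/K$.

Let $x\in A-Z$ and $C=C_G(x)$. The group $C$ is connected, and it is semisimple because $Z(C)$ centralizes $A$. By Borel--de Siebenthal theory, the class of $x$ corresponds to a node of the extended Dynkin diagram. The mark of the node is the order of $x$ modulo $Z$, and $Z(C)=\gen xZ\leq A$. We call the type of $C$ the \emph{type} of $x$. The types are listed below, each with its mark and, where we need it, the value at $x$ of the Brauer character $\tr$ of the adjoint module.
\[
\begin{array}{l|l}
G_2&A_1A_1\,(2),\ A_2\,(3)\\
F_4&A_1C_3\,(2;-4),\ B_4\,(2;20),\ A_2A_2\,(3),\ A_3A_1\,(4)\\
E_6&A_5A_1\,(2),\ A_2^3\,(3)\\
E_7&A_1D_6\,(2;5),\ A_7\,(2;-7),\ A_5A_2\,(3),\ A_3^2A_1\,(4)\\
E_8&A_1E_7\,(2;24),\ D_8\,(2;-8),\ A_2E_6\,(3;5),\ A_8\,(3;-4),\\
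&A_7A_1\,(4;-4),\ A_3D_5\,(4;0),\ A_4^2\,(5),\ A_5A_2A_1\,(6)
\end{array}
\]
Since $|A|$ is prime to $s$, the fixed space of $A$ on the Lie algebra has dimension $\dim C_G(A)=0$. Thus
\begin{equation}\label{eq:trace}
\sum_{a\in A}\tr(a)=0 .
\end{equation}
If each group $A$ in a conjugation-invariant family contains exactly $\nu>0$ conjugates of $x$, then
\begin{equation}\label{eq:mass}
\sum_{G\text{-classes of }A}\frac1{|\Aut_G(A)|}=\frac1\nu\sum_{C\text{-classes of }A\ni x}\frac1{|\Aut_C(A)|}.
\end{equation}

Write $C=\widetilde C/\Gamma$ with $\widetilde C$ simply connected. The group $\Gamma$ is cyclic, and its order is the coroot mark of the node. Commutators of lifts define an alternating form $\omega\colon A\times A\to\Gamma$.

We shall always choose $x$ of a type that belongs to a single node, so that its class is $F$-stable. Composing $F$ with an inner automorphism does not change its action on $R_m(G)$. We do this freely, and in particular we assume $F(x)=x$.

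\subsection{Centralizers of type $A$}

\begin{figure}[t]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|ccc|ccc}
G&C&|\Gamma|&B&\overline A&|\Aut_C(A)|&\nu&|K|\\\hline
G_2&A_1A_1&2&2^2&2^3&24&7&1\\
F_4&A_2A_2&3&3^2&3^3&216&26&1\\
E_6&A_2^3&3&3^2&3^3&1944&78&27\\
E_7&A_3^2A_1&4&4^2&4^3&3072&112&8\\
E_8&A_4^2&5&5^2&5^3&3000&124&1\\
E_8&A_5A_2A_1&6&6^2&6^3&5184&182&1\\\hline
E_7&A_7&2&2^6&2^7&1451520&128&2\\
E_8&A_8&3&3^4&3^5&51840&162&1\\
E_8&A_7A_1&4&4^2\times2^2&4^3\times2^2&18432&128&1
\end{array}
\]
\caption{The groups $A$ containing an element whose centralizer has only factors of type $A$}\label{fig:A}
\end{figure}

\begin{lemma}\label{lemma:typeA}
Suppose that $\widetilde C=\prod_i\SL_{n_i}$, and put $B=A/Z(C)$. Then $C$ occurs in Figure~\ref{fig:A}. For each row there is exactly one $C$-class of groups $A$, it has the invariants shown, and $|\Aut_G(A)|=\nu|\Aut_C(A)|$.
\end{lemma}
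\begin{proof}
Let $\omega_i$ be the $i$th component of $\omega$. The centralizer of $A$ is finite if and only if the lifts of $A$ are irreducible in each factor, that is, $|A:\rad\omega_i|=n_i^2$ for all $i$. This excludes $A_2$, $A_3A_1$, $A_5A_1$ and $A_5A_2$, where $|\Gamma|=1,2,2,3$. In the other cases $\Gamma$ projects onto the $|\Gamma|$-torsion of the centre of each factor. By Schur's lemma $\rad\omega=Z(C)$. The conditions on the $\omega_i$ now force the stated $B$.

The nondegenerate form $\omega$ on $B$ is unique up to isomorphism. An irreducible projective representation with a prescribed commutator form exists and is unique up to conjugacy. So $A$ exists, it is unique up to $C$-conjugacy, and $N_C(A)$ induces the whole isometry group $\Sp(B)$ on $B$. The centralizer of $B$ in $C/Z(C)$ is $\prod_iB/\rad\omega_i$. Its element $(b_i)$ acts on $A$ by the twist $(\omega_i(b_i,\cdot))_i$ modulo $\Gamma$. This twist is trivial exactly when $(b_i)$ comes from $B$. Hence
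\[
|\Aut_C(A)|=|\Sp(B)|\cdot\frac1{|B|}\prod_in_i^2 .
\]
In the last row, counting symplectic bases gives $|\Sp(B)|=48\cdot16\cdot6$. The orders of the elements of $\overline A$ are marks, and this determines $\overline A$. (In the row $A_7$ there is no element of order $4$, since otherwise $\overline A$ would be $4^3$ by the fourth row.)

In the first six rows, the conjugates of $x$ in $A$ are all the elements with the same order as $x$ modulo $Z$, which gives $\nu$. In these rows $\prod n_i^2/|B|=|Z(C)|^2$, so $\Aut_C(A)$ contains every twist in $\Hom(B,Z(C))$. Letting $x$ vary, we get $K=\Hom(\overline A,Z)$.

For $A_7$ and $A_8$, the value of $\nu$ follows from \eqref{eq:trace}. For $A_7$, the group $\Aut_C(A)$ acts faithfully on $B$, so $|K|\leq2$. Let $1\neq z\in Z$ and choose $g$ conjugating $x$ to $xz$. After multiplication by an element of $C$, this $g$ normalizes $A$ and is trivial on $B$. The adjoint module is $\mathfrak{sl}_8\oplus\bigwedge^4$, so for $y\in A-Z(C)$ the traces of $y$ and $xy$ are $-1\pm6$ with opposite signs. Thus $g$ is trivial on $\overline A$, and $|K|=2$.

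For $A_7A_1$, each of the seven nontrivial squares in $A$ has $32$ square roots. These have type $A_7A_1$ if the square has type $A_1E_7$, and type $A_3D_5$ if it has type $D_8$. In $\SL_8\times\SL_2$ the squares are represented by $x^2=(1,-1)$ and three pairs $(u,\pm1)$, where $u$ is an involution of trace zero. On the adjoint module
\[
\mathfrak{sl}_8\oplus\mathfrak{sl}_2\oplus\textstyle\bigwedge^4\oplus\big(\bigwedge^2\oplus\bigwedge^6\big)\otimes\overline\F_s^{\,2}
\]
their traces are $24$ and $8\mp16$. So four squares have type $A_1E_7$, and $\nu=128$. The final claim of the lemma is \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lemma:typeAF}
Let $A$ be as in Lemma~\ref{lemma:typeA}. For ${}^2F_4$, and for $A=5^3$ with $q^2\not\equiv1\bmod5$, no class of tuples generating $A$ is $F$-stable. In all other cases the elements of $\overline R_m(G)$ belonging to $A$ are $F$-stable. Their fibres in $R_m(G)$ are fixed pointwise if $F$ is trivial on $Z$, and have exactly one fixed point if it is not.
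\end{lemma}
\begin{proof}
Let $F$ act on $\Gamma$ as multiplication by $u$. In type $E$, let $Y'\subset Y$ be the coroot lattices of $C$ and $G$ for an $F$-stable maximal torus of $C$. Then $\Gamma\cong Y/Y'$ and $Z(C)/Z\cong Y'^*/Y^*$ are dual to each other, and $F=q\phi$ multiplies the pairing by $q^2$. Since $F(x)=x$, we get $u=q^2$. This is $1$ unless $|\Gamma|=5$ and $q^2\not\equiv1\bmod5$.

In type $F_4$, the map $F$ acts on $Z(\widetilde C)=3^2$, preserves the diagonal line $\Gamma$, and is trivial on the quotient. If $F$ preserves the two factors, it has three eigenlines and $u=1$. In the Ree case it interchanges them, so it has trace zero and $u=-1$. In type $G_2$ clearly $u=1$.

The cases with $u\neq1$ have $Z=1$. If one of their classes were stable, we could arrange that $F$ fixes $A$ pointwise. Then $F$ would fix the values of $\omega$, which generate $\Gamma$, a contradiction.

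Now let $u=1$. By Lemma~\ref{lemma:typeA} we may assume that $F(A)=A$ and that $F$ is trivial on $B$. In the first six rows, all twists in $\Hom(B,Z(C))$ are induced by $C$. So $F$ acts on $\overline A$ as an element of $N_C(A)$ does, and the same holds on $A$ if $F$ is trivial on $Z$. If $F$ is not trivial on $Z$, it inverts $Z=\Z/3$. It then acts on each fibre as an affine map over $\F_3$ with linear part $-1$, and has one fixed point.

In the last three rows, lift a symplectic basis of $B$ to $\widetilde C$. Use Kronecker products of clock and shift matrices with identity matrices in $\SL_8$ or $\SL_9$, and quaternion units or the identity in $\SL_2$. In each factor, these lifts are determined up to conjugacy by their commutators and by relations $b^k=\pm1$, where $k$ is the projective order of $b$. The map $F$ preserves the factors and all these relations. So $F$ acts on $A$ as an element of $N_C(A)$ does.
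\end{proof}

By \eqref{eq:trace}, every $A$ in $E_7$ contains an element of type $A_7$ or $A_3^2A_1$, and every $3$-group $A$ in $E_8$ contains one of type $A_8$. The list of types shows that only three cases remain: exponent $2$ in $F_4$, exponent $4$ in $E_8$ with no element of type $A_7A_1$, and exponent $2$ in $E_8$. In the next three lemmas we call $A$ \emph{stable} if all its tuples have $F$-stable classes.

\subsection{The remaining $2$-groups}

\begin{lemma}\label{lemma:F4}
In $F_4$ there is one class of groups $A$ of exponent $2$. It is stable, $A\cong2^5$, and $|\Aut_G(A)|=64512$.
\end{lemma}
\begin{proof}
By \eqref{eq:trace} we can choose $x$ with $C=(\SL_2\times\Sp_6)/\pm1$. The first factor shows that $\omega$ has rank $2$. Since the centralizer is finite, the natural module of $\Sp_6$ is an orthogonal sum of three nonisomorphic irreducible planes. So $A$ is conjugate into the subgroup of $\SL_2^4/\pm1$ generated by the diagonal quaternion group and the sign group $A_0=\{\pm1\}^4/\pm1$. As the planes are nonisomorphic and $x\in A$, the group $A$ is this whole subgroup, of order $32$.

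The group $\Aut_C(A)$ consists of all automorphisms that preserve $A_0$ and act on it by permuting the planes. Indeed, the twists in $\Hom(A/A_0,A_0)$ come from quaternion units in the separate factors, and $\Aut(A/A_0)$ comes from the normalizer of the quaternion group. This description shows that $A$ is stable and that $|\Aut_C(A)|=6\cdot6\cdot64$. Finally, \eqref{eq:trace} gives $\nu=28$.
\end{proof}

From now on a \emph{code} is a subspace $\cD\leq\F_2^n$ that contains the all-one word $\one$ and separates the coordinates. Equivalently, $\cD^\perp$ is even and has no word of weight $2$. We identify $\cD$ with a group of diagonal sign matrices and put $d=\dim\cD/\one$. The coordinates form a spanning subset $\Sigma$ of an affine $d$-space, on which $\cD$ is the space of affine functions. Let $g(\cD)$ be the order of the group induced on $\cD/\one$ by the permutation group $\Aut(\cD)$. The kernel of this action is the group of translations preserving $\Sigma$. A \emph{tetrad} is a word of weight $4$.

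\begin{lemma}\label{lemma:exp4}
The groups $A$ of exponent $4$ in $E_8$ with no element of type $A_7A_1$ are stable. They form three classes, with $A\cong4\times2^d$ and $|\Aut_G(A)|=368640,\ 393216,\ 9437184$ for $d=4,5,6$.
\end{lemma}
\begin{proof}
Choose $x$ of order $4$. Then $\widetilde C=\SL_4\times\Spin_{10}$, and $\Gamma$ maps isomorphically to both centres. The elements of order $4$ in $A$ have trace $0$. So \eqref{eq:trace} also holds for $\{a\in A\mid a^2=1\}$, and this subgroup has finite centralizer. Its image in $\PGL_4$ is therefore a self-centralizing $2^4$, which must be the image of $A$. Hence $\omega$ has values $\pm1$ and rank $4$.

The lifts of $A$ thus commute in $\SO_{10}$, where they form an even code $\cD$ of length $10$. The form $\omega$ is the dot product, and $B=A/\gen x\cong\cD/\one$. Conversely, every even code of length $10$ whose dot product has rank $4$ gives one $C$-class of groups $A$. Such a group is $4\times2^d$, so by Lemma~\ref{lemma:typeA} it has no element of type $A_7A_1$.

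Even sign matrices induce all $2^d$ twists in $\Hom(B,\gen x)$. We may assume that $F$ is trivial on $B$: in $\PSO_{10}$ by Lemma~\ref{lemma:SO}, and in $\PGL_4$ because $F$ preserves $\omega$. So $A$ is stable. A translation $\ell\neq0$ preserving $\Sigma$ would give $\sum_{v\in\Sigma}v=5\ell\neq0$, which is impossible as $\cD$ is even. Hence $|\Aut_C(A)|=2^d|\Aut(\cD)|$. Also $\nu=2^{d+1}$.

The space $\cD^\perp/\one$ has dimension $8-d$ and its dot product has rank $12-2d$, so $4\leq d\leq6$. Its nonzero elements are represented by tetrads, any two of which share one or two points.

If $d=6$, it is spanned by two tetrads sharing two points, and $|\Aut(\cD)|=48\cdot24$. If $d=5$, its radical is spanned by a tetrad $t$. The other tetrads divide the six points outside $t$ into three pairs and match these with the three ways of splitting $t$ into pairs. So $|\Aut(\cD)|=24\cdot8$. If $d=4$, the complement of $\Sigma$ in $\F_2^4$ is a set of six points with zero sum, that is, an affine basis together with its sum. The dot product has rank $4$, as one sees on this complement, and $|\Aut(\cD)|=720$. Each code is unique, so $|\Aut_G(A)|=2^{2d+1}|\Aut(\cD)|$.
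\end{proof}

\begin{figure}[t]
\[
\begin{array}{ccc|rr}
h&d&k&g(\cD)&|\Aut_C(A)|\\\hline
0&4&5&20160&322560\\
0&5&6&9216&294912\\
0&6&7&36864&2359296\\
0&7&8&2580480&330301440\\
0&7&8&3612672&462422016\\
1&3&6&168&43008\\
1&4&7&192&196608
\end{array}\qquad
\begin{array}{ccc|rr}
h&d&k&g(\cD)&|\Aut_C(A)|\\\hline
1&5&8&1152&4718592\\
1&6&9&40320&660602880\\
2&2&7&6&110592\\
2&3&8&24&7077888\\
3&1&8&1&2580480\\
4&0&9&1&348364800\\
&&&&
\end{array}
\]
\caption{The classes of groups $A\cong2^k$ in the centralizer of type $D_8$}\label{fig:D8}
\end{figure}

\begin{lemma}\label{lemma:exp2}
The groups $A\cong2^k$ in $E_8$ are stable and have $5\leq k\leq9$. For $k=5,\dots,9$, the sum of $1/|\Aut_G(A)|$ over their classes is
\[
\frac1{9999360},\quad\frac1{2064384},\quad\frac1{7077888},\quad\frac1{330301440}+\frac1{1387266048},\quad\frac1{89181388800}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:trace}, $A$ has $\nu=3\cdot2^{k-2}+7$ elements of type $D_8$. Let $x$ be one of them. Then $C$ is a half-spin group and $B=A/\gen x\leq\PSO_{16}$.

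\emph{The shape of $B$.} Squaring in the preimage $\widehat B\leq\SO_{16}$ defines a quadratic form $Q$ on $B$. Since the centralizer is finite, the natural module is a sum of nonisomorphic irreducible orthogonal modules. So $Q$ vanishes on the radical of its polar form and has plus type, of rank $2h$ say. Thus $\widehat B=P_h\otimes\cD$, where $P_h=2_+^{1+2h}\leq\Or_{2^h}$ and $\cD$ is a code of length $n=2^{4-h}$. The radical is $\cD/\one$, and $k=2h+d+1$.

\emph{The lifting condition.} The preimage of such a $B$ in $C$ is elementary abelian exactly when all lifts have square $1$. Use the standard coordinates for the $E_8$ lattice $Y$, and represent a $2$-element of the maximal torus by $v/2$ modulo $Y$. Then $x$ is given by $v=(2,0,\dots,0)$. An involution of $\SO_{16}$ with $2j$ eigenvalues $-1$ lifts to $v=(1^j,0^{8-j})$, which lies in $Y$ if and only if $j$ is even. An element with square $-1$ lifts to $v=(\pm\frac12,\dots,\pm\frac12)$, which lies in $Y$ for just one of the two values of the Pfaffian. In that case the two lifts are given by vectors of norms $2$ and $4$, so they have different types.

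For $J\in P_h$ with $J^2=-1$ and $c\in\cD$, we have $\Pf(J\otimes c)=\Pf(J)^n\det(c)^{2^{h-1}}$. The first factor is $1$ if $h\leq3$. If $h=4$, any two such $J$ centralize a common subgroup $P_1$. They therefore act diagonally on a sum of two copies of one space, and have equal Pfaffians. Noncentral involutions of $P_h$ have trace zero. It follows that the lifting condition says that $\cD$ is doubly even if $h=0$ and even if $h=1$, and imposes nothing on $\cD$ if $h\geq2$.

Each such code gives exactly one $C$-class. For $h=0$ the $\Or_{16}$-class of $\widehat B$ does not split. For $h\geq1$ it splits in two, the Pfaffian selects one half, and the normalizer of $\widehat B$ lies in $\SO_{16}$.

\emph{Normalizers and stability.} The normalizer induces on $B$ all isometries of $Q$ that act on the radical through $\Aut(\cD)$. Here the twists into the radical are obtained by conjugating the $n$ blocks by separate elements of $P_h$.

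Consider the twists in $\Hom(B,\gen x)$ that preserve types. By the above they vanish on $Q^{-1}(1)$. This set spans $B$ if $h\geq2$ and spans a hyperplane if $h=1$. For $h=1$, the one possible nontrivial twist is induced by the matrix that is $-1$ on a single block. For $h=0$, all twists are induced by even sign matrices. So every type-preserving twist lies in $\Aut_C(A)$, and
\[
|\Aut_C(A)|=\tau\,2^{2hd}\,|\Or_{2h}^+(\F_2)|\,g(\cD),
\]
where $\tau=2^d,2,1,1,1$ and $|\Or_{2h}^+(\F_2)|=1,2,72,40320,348364800$ for $h=0,\dots,4$. The group $\widehat B$ can be written with integer matrices, so we may assume that $F$ is trivial on $B$. Then $F$ acts on $A$ by a type-preserving twist, and $A$ is stable.

\emph{The codes.} For $h\geq2$ the codes are the full spaces and the even code of length $4$.

For $h=1$, the words of $\cD^\perp$ have weights $0,4,8$. So $\cD^\perp$ is the space of affine functions on $\F_2^{6-d}$, with every coordinate repeated $2^{d-3}$ times. For $d=3,4,5,6$ we get $|\Aut(\cD)|=1344,384,1152,40320$, with $8,2,1,1$ translations.

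For $h=0$ we have $4\leq d\leq7$. Let $t$ be the number of tetrads of $\cD$, and $t_j$ the number containing the coordinate $j$. Since $\cD$ separates coordinates,
\[
2^{d+1}=\sum_{c\in\cD}\sum_i(-1)^{c_i+c_j}=2\big(16+8(t-2t_j)\big).
\]
So $t_j$ is constant, $t=4t_j$, and $t_j=2^{d-4}-1$. The span of the tetrads is a direct sum of the standard codes $d_{2l}$, $e_7$, $e_8$ \cite{PS}, in which $t_j=l-1,4,7$. Hence this span is $0$ for $d=4$, is $d_4^4$ for $d=5$, is $d_8^2$ for $d=6$, and is $d_{16}$ or $e_8^2$ for $d=7$.

If $d=4$, then $\Sigma=\F_2^4$. In the other cases, every nontrivial coset of the span in $\cD$ has minimum weight at least $8$. Its minimal words must therefore have weight $2$ on each $d_4$, weight $4$ on each $d_8$, or weight $8$ on $d_{16}$. This determines $\cD$ up to equivalence. The five automorphism groups have orders
\[
16\cdot20160,\quad4^4\cdot3!\cdot4!,\quad2\cdot192^2,\quad2^7\cdot8!,\quad2\cdot1344^2,
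\]
and contain $16,4,2,2,1$ translations.

This gives Figure~\ref{fig:D8}. For $k=5,\dots,9$, the sums of $1/|\Aut_C(A)|$ are
\[
\frac{31}{9999360},\quad\frac{7+48}{2064384},\quad\frac{3+36+64}{7077888},\quad\frac{1+70+128}{330301440}+\frac{3+196}{1387266048},\quad\frac{135+256}{89181388800}.
\]
Now apply \eqref{eq:mass} with $\nu=31,55,103,199,391$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rankzero}]
Insert Lemmas~\ref{lemma:typeA}--\ref{lemma:exp2} into \eqref{eq:contrib}. The group $6^3$ gives the term $\alpha\beta$ of $\kappa$, because $182\cdot5184=168\cdot5616$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}]
The derived group of a Levi subgroup of a simply connected group is simply connected. So a Levi subgroup with a factor of type $A$ or $C$ contributes nothing to Theorem~\ref{thm:main}. Apart from the maximal tori and $G$ itself, this leaves one class for each entry below, together with $D_5$, which contributes nothing by Lemma~\ref{lemma:smallspin}. The groups $W_L$ are taken from \cite{How}.
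\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|ccc|ccccc}
G&F_4&E_6&\multicolumn{3}{c|}{E_7}&\multicolumn{5}{c}{E_8}\\\hline
{[L,L]}&B_3&D_4&D_4&D_6&E_6&D_4&D_6&D_7&E_6&E_7\\
W_L&A_1&A_2&B_3&A_1&A_1&F_4&B_2&A_1&G_2&A_1\\
|\cC_m(L)^{wF}|&\alpha&\alpha&\alpha&2^{m-5}\delta&\beta&\alpha&\delta&\sigma(2^6)/56448&\beta&\gamma+\eta
\end{array}
\]
To obtain the last row, note that $Z(L)=Z(G)Z_L$. Hence $Z_L$ contains the centre of $[L,L]$ whenever the order of that centre is prime to $|Z(G)|$. The same conclusion holds for $D_4$ in $E_7$, by working inside $E_6$. In these cases $\cC_m(L)=\overline R_m([L,L])$ by \eqref{eq:derived}.

For $D_6$ in $E_7$, the torus $Z_L$ is a maximal torus of the first factor of $A_1D_6$. The decomposition $56=(2,12)+(1,32)$ shows that it meets $\Spin_{12}$ in $\gen z$, with $z$ as in Lemma~\ref{lemma:smallspin}. The last row now follows from that lemma and Proposition~\ref{prop:rankzero}, which also supply the terms with $L=G$.

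For ${}^2E_6$ we have $W\phi=-W$, and so $W_L\phi=-W_L$. For ${}^2F_4$ the class $B_3$ is not $F$-stable. Theorem~\ref{thm:main} now gives the table.
\end{proof}

\section{The $p$-primary Euler characteristic of the classifying space}\label{sec:primary}

Let $\pi=\{p\}$ with $p\neq s$, and let $r\geq1$. By a theorem of Hopkins, Kuhn and Ravenel \cite[Theorem~B]{HKR}, $k_r(H)$ is the Euler characteristic of the classifying space $BH$ in Morava $K(r)$-theory at $p$.

\begin{cor}\label{cor:morava}
The $K(r)$-Euler characteristic of $BG^F$ is
\[
\sum_L\frac1{|W_L|}\sum_{w\in W_L}|\cC_{r+1}(L)^{wF}|\,\det(q-w\phi)^r_p,
\]
with $L$ as in Theorem~\ref{thm:main}. For the groups of Theorem~\ref{thm:exc}, it is given by the table there after deleting the factor $\det(-w)$ from $\theta$. For the groups of Theorem~\ref{thm:orth}, it is given by the formulas there after changing the sign of $(q^d-1)^r_p$ in the definition of $\Phi_j^\pm$.
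\end{cor}
\begin{proof}
Collect the terms of Proposition~\ref{prop:count} by conjugacy classes, as in the proof of Theorem~\ref{thm:main}. The numbers $|\cC_{r+1}(L)^{wF}|$ were found in Sections~\ref{sec:orth} and~\ref{sec:exc}.
\end{proof}

\begin{exmp}
Take $p=2$ and $G^F={}^2G_2(q^2)$. The $2$-part of $\det(q-w\phi)$ is $2$ for six elements $w$, is $4$ for two, and is $1$ for four. Corollary~\ref{cor:morava} gives
\[
\frac{2^r}2+\frac{4^r}6+\frac13+\frac{(2^{r+1}-1)(2^{r+1}-2)(2^{r+1}-4)}{168}=\frac{8^r+14\cdot2^r+6}{21}.
\]
This can be confirmed directly. The Sylow $2$-subgroup is $2^3$, its fusion is controlled by a Frobenius group of order $21$, and the right side is the number of orbits of that group on $r$-tuples.
\end{exmp}

\end{document}
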